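\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\fz}{\mathfrak z}
\newcommand{\ba}{\mathbf a}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Orth}{\operatorname{O}}
\newcommand{\Grit}{\operatorname{Grit}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title[Free algebras for rescaled root lattices]{Free algebras of orthogonal modular forms for rescaled root lattices: a direct proof}
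\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of H. Wang's theorem that each of the lattices $A_1(2)$, $A_1(3)$, $A_1(4)$, $2A_1(2)$, $A_2(2)$, $A_2(3)$, $A_3(2)$, $D_4(2)$ gives rise to a reflection group whose modular forms are freely generated by additive lifts. One comparison of leading terms settles all eight cases. It needs no Borcherds products, no Jacobians and no previously known structure theorem for Jacobi forms.
\end{abstract}

\maketitle

\section{Introduction}
Few arithmetic groups have a polynomial ring of automorphic forms. This paper concerns a family of such groups acting on symmetric domains of type IV.

For an even lattice $M$ of signature $(2,n)$, $n\geq 3$, choose a connected component $\cA(M)$ of
$$
\{\mathcal Z\in M\otimes\CC : (\mathcal Z,\mathcal Z)=0,\ (\mathcal Z,\bar{\mathcal Z})>0\},
$$
and write $\Orth^+(M)$ for its stabilizer in $\Orth(M)$.

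\begin{definition}
Let $\Gamma<\Orth^+(M)$ have finite index. A holomorphic function $F$ on $\cA(M)$ is a modular form of weight $k$ and character $\chi$ for $\Gamma$ if it is homogeneous of degree $-k$ and $F\circ g=\chi(g)F$ for $g\in\Gamma$. The forms with trivial character make up the graded algebra $M_*(\Gamma)=\bigoplus_{k\geq 0}M_k(\Gamma)$.
\end{definition}

Igusa \cite{Igu62} showed that the Siegel modular forms of genus $2$ and even weight form a free algebra. Wang and Williams \cite{WW20} extended this to 25 groups attached to root systems. Wang \cite{Wan21b} then proved the following theorem on rescaled root lattices. Here $U$ is the hyperbolic plane, and $K(t)$ is the lattice $K$ with its bilinear form multiplied by $t$.

\begin{theorem}\label{MTH}
Let $L$ be a lattice from the table below and let $M=2U\oplus L(-1)$. Then $\Orth^+(M)$ has a finite index subgroup $\Gamma$, generated by reflections, for which $M_*(\Gamma)$ is freely generated by additive lifts of holomorphic Jacobi forms. Two generators have weights $4$ and $6$, and the others have the following weights.
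$$
\begin{array}{c|c|c|c|c|c|c|c}
A_1(2)&A_1(3)&A_1(4)&2A_1(2)&A_2(2)&A_2(3)&A_3(2)&D_4(2)\\ \hline
6,4&4,2&3,1&6,4,2&6,4,3&4,2,1&6,4,3,2&6,4,2,2,6
\end{array}
$$
\end{theorem}

The proof in \cite{Wan21b} rests on the Jacobian criterion of \cite{Wan21a}, as does the later work \cite{WWp} on related lattices. For each $L$ one constructs three or four Borcherds products, including a pull-back of Borcherds' form $\Phi_{12}$, and finds their divisors. One then checks that the corresponding reflections fix the lifts, and identifies the Jacobian of the lifts with a Borcherds product.

We avoid these steps by defining $\Gamma$ to be the stabilizer of the lifts. Then $M_*(\Gamma)$ lies between the algebra generated by the lifts and an algebra of symmetric formal Fourier--Jacobi series, and subtraction of leading terms shows that the outer two agree. The subtraction argument is due to Aoki \cite{Aok00}. It was applied to paramodular groups of small level in \cite{IPY13, Aok16} and to unscaled root lattices in \cite{WW20}. It also appears in \cite[Corollary 3.2]{Wan21b}, where it is used after the main theorem to prove the modularity of formal series.

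In \cite{WW20} and \cite{Wan21b} that argument depends on Wirthm\"uller's structure theorem for weak Jacobi forms \cite{Wir92}, which was reproved by pull-backs in \cite{AG20} (for type $D$) and by Jacobians in \cite{Wan21c}. Our second simplification is a proof of the required cases in two paragraphs. We write all the inputs in terms of products of at most four theta functions. Their lowest Taylor terms are algebraically independent polynomials that do not depend on $\tau$, and this is enough. Taylor expansions were used in a similar way for $A_1$ in \cite[\S 9]{EZ85}. Explicit generators, and the computation of their lowest Taylor terms, go back to \cite{Wir92, Ber99}; we claim no novelty for the forms themselves.

Apart from classical facts on elliptic functions, elliptic modular forms and root lattices, we quote only the modularity of the additive lift, Koecher's principle and the Baily--Borel theorem. The original proof relies on these as well.

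In \S\ref{Sec:prelim} we fix notation and recall the additive lift and the passage from freeness to reflections. In \S\ref{Sec:free} we construct the inputs and prove Theorem \ref{MTH}. We close by deducing eight further free algebras.

\section{Preliminaries}\label{Sec:prelim}

\subsection{Jacobi forms of lattice index}
Let $K$ be an even positive definite lattice with dual $K^\vee$. From now on $(\cdot,\cdot)$ is the form of $K$, even when we work with $K(t)$. Put $q=e^{2\pi i\tau}$, $\zeta^\ell=e^{2\pi i(\ell,\fz)}$ and $\xi=e^{2\pi i\omega}$. Let $v_\eta$ be the multiplier system of Dedekind's function $\eta$. If $Q$ divides $12$, then $v_\eta^{24/Q}$ is a character of $\SL_2(\ZZ)$ of order $Q$.

\begin{definition}
Let $k\in\ZZ$ and $m\in\NN=\{0,1,\dots\}$, and let $\chi$ be a character of $\SL_2(\ZZ)$. A \emph{weak Jacobi form} of weight $k$, index $m$ and character $\chi$ is a holomorphic function $\varphi=\sum_{n\geq 0}\sum_{\ell\in K^\vee}f(n,\ell)q^n\zeta^\ell$ on $\HH\times(K\otimes\CC)$, with $n\in\frac1{12}\ZZ$, such that
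\begin{align}
\varphi\Big(\frac{a\tau+b}{c\tau+d},\frac{\fz}{c\tau+d}\Big)&=\chi(A)(c\tau+d)^k e^{\pi i mc(\fz,\fz)/(c\tau+d)}\varphi(\tau,\fz),\label{eq:mod}\\
\varphi(\tau,\fz+x\tau+y)&=e^{-\pi i m((x,x)\tau+2(x,\fz))}\varphi(\tau,\fz)\label{eq:ell}
\end{align}
for $A=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\ZZ)$ and $x,y\in K$. It is a \emph{holomorphic Jacobi form} if $f(n,\ell)\neq0$ implies $2nm\geq(\ell,\ell)$.
\end{definition}

These spaces are denoted by $J^w_{k,K,m}(\chi)$ and $J_{k,K,m}(\chi)$. A trivial character is omitted, and a superscript $W$ indicates invariance in $\fz$ under a group $W<\Orth(K)$.

\subsection{Additive lifts with characters}
We regard modular forms for $2U\oplus K(-t)$ as functions on the tube domain
$$
\{(\tau,\fz,\omega)\in\HH\times(K\otimes\CC)\times\HH : 2\im\tau\im\omega>t(\im\fz,\im\fz)\}.
$$
Let $G_k$ be the Eisenstein series of even weight $k\geq4$ for $\SL_2(\ZZ)$ in which $q$ has coefficient $1$.

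\begin{theorem}[{\cite[Proposition 3.1 and Theorem 3.2]{CG13}}]\label{th:lift}
Let $k,N,Q$ be positive integers with $Q\mid 12$, and let $\varphi\in J_{k,K,N}(v_\eta^{24/Q})$. Suppose that $f(0,0)=0$ unless $k\geq4$ is even. For positive $m\equiv1\bmod Q$ put
$$
\varphi_m(\tau,\fz)=m^{-1}\sum_{ad=m,\ a>0}\ \sum_{0\leq b<d}a^k v_\eta^{24/Q}(\gamma_a)\,\varphi\Big(\frac{a\tau+bQ}{d},a\fz\Big),
$$
where $\gamma_a\in\SL_2(\ZZ)$ is congruent to $\operatorname{diag}(a^{-1},a)$ modulo $Q$. Then $\varphi_m\in J_{k,K,mN}(v_\eta^{24/Q})$, and
$$
\Grit(\varphi)=f(0,0)G_k(\tau)+\sum_{m>0,\ m\equiv1\bmod Q}\varphi_m\,\xi^{m/Q}
$$
is symmetric in $\tau$ and $\omega$. It is a modular form of weight $k$, with a character of finite order, for the subgroup of $\Orth^+(2U\oplus K(-QN))$ acting trivially on the discriminant group.
\end{theorem}

In particular, the stabilizer of $\Grit(\varphi)$ has finite index. Note that $\varphi_1=\varphi$, and that every $\varphi_m$ is $W$-invariant if $\varphi$ is.

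\subsection{Free algebras and reflections}
The next lemma is standard; see \cite[Proposition 8.3]{VP89} or \cite[Proposition 3.3]{Wan21a}. We recall the argument.

\begin{lemma}\label{lem:refl}
Let $M$ have signature $(2,n)$ with $n\geq3$, and let $\Gamma<\Orth^+(M)$ have finite index. If $M_*(\Gamma)$ is free, then $\Gamma$ is generated by reflections.
\end{lemma}

\begin{proof}
The group $\Gamma$ acts properly discontinuously on $\cA(M)$. By the Baily--Borel theorem \cite{BB66}, the quotient is Zariski open in $\Spec M_*(\Gamma)=\CC^{n+1}$, and its complement, the cone over the cusps, has dimension at most $2$. If $g\in\Gamma$ is neither the identity nor a reflection, its fixed subspace has codimension at least $2$, and so does its fixed locus in $\cA(M)$. Removing all these loci leaves a connected open set $\cA^\circ$. The quotient $\cA^\circ/\Gamma$ is simply connected, since it arises from $\CC^{n+1}$ by removing analytic sets of codimension at least $2$. The normal subgroup $\Gamma_r$ generated by the reflections in $\Gamma$ contains the stabilizer of every point of $\cA^\circ$. Hence $\cA^\circ/\Gamma_r\to\cA^\circ/\Gamma$ is a connected covering with group $\Gamma/\Gamma_r$, and $\Gamma_r=\Gamma$.
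\end{proof}

\section{Free algebras of modular forms}\label{Sec:free}
Write $L=K(t)$ and let $l$ be the rank of $K$. For $n=2,3,4$, let $D_n\subset\ZZ^4$ consist of the vectors with even coordinate sum and with $x_i=0$ for $i>n$. We realize $K$ inside $D_4$ as in the following table. There $\rho$ is the covering radius of $K$ (see \cite[Chapter 4]{CS99}), and the last column lists forms to be defined in \S\ref{Sec:inputs}.
$$
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c|c|l}
K&\text{model}&t&\rho^2&u_0,\dots,u_l\\ \hline
A_1&D_2\cap\{x_1+x_2=0\}&2,3,4&1/2&\phi_0,\ \phi_{-2}\\
2A_1&D_2&2&1&\phi_0,\ \phi_{-2},\ \phi_{-4}\\
A_2&D_3\cap\{x_1+x_2+x_3=0\}&2,3&2/3&\phi_0,\ \phi_{-2},\ \phi_{-3}\\
A_3&D_3&2&1&\phi_0,\ \phi_{-2},\ \phi_{-3},\ \phi_{-4}\\
D_4&D_4&2&1&\phi_0,\ \phi_{-2},\ \phi_{-4},\ \phi'_{-4},\ \phi_{-6}
\end{array}
$$
In every case $t$ divides $12$ and $\rho^2\leq2/t$. Let $W$ be the Weyl group of $K$, except that $W=\Orth(K)$ for $K=2A_1$. Thus $W$ acts on the coordinates by permutations for $A_1$ and $A_2$, by signed permutations for $2A_1$, and by signed permutations with an even number of minus signs for $A_3$ and $D_4$.

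\subsection{The basic Jacobi forms}\label{Sec:inputs}
Let $\wp$ and $\theta_1,\dots,\theta_4$ be the Weierstrass function and the Jacobi theta functions of $\ZZ\tau+\ZZ$. Let $e_1,e_2,e_3$ be the values of $\wp$ at $\frac12,\frac{1+\tau}2,\frac\tau2$, and put
$$
s(z)=\frac{\theta_1(z)}{\theta_1'(0)},\qquad s_\mu(z)=\frac{\theta_{\mu+1}(z)}{\theta_{\mu+1}(0)}\quad(\mu=1,2,3).
$$
The function $s$ is odd and the $s_\mu$ are even. We use the following classical facts \cite[Chapters XX, XXI]{WhW27}.
\begin{enumerate}
\item[(a)] For $x,y\in\ZZ$, the shift $z\mapsto z+x\tau+y$ multiplies each of $s,s_1,s_2,s_3$ by $\alpha^x\beta^ye^{-\pi i(x^2\tau+2xz)}$, where the signs $\alpha,\beta$ depend only on the function.
\item[(b)] Under $\SL_2(\ZZ)$, the functions $s$ and $s_\mu$ transform with the factor $e^{\pi icz^2/(c\tau+d)}$ and with weights $-1$ and $0$, while $\wp$ and $e_\mu$ have weight $2$. The indices of the $s_\mu$ and of the $e_\mu$ undergo the same permutation.
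\item[(c)] We have $s_\mu^2=s^2(\wp-e_\mu)$, and $\prod_{\mu<\nu}(e_\mu-e_\nu)$ is a non-zero constant times $\eta^{12}$.
\item[(d)] All these functions are power series in $q^{1/2}$. At $q=0$ we have $s_2=s_3=1$, $e_1=2\pi^2/3$ and $e_2=e_3=-\pi^2/3$.
\end{enumerate}

For $\fz=(z_1,\dots,z_4)$ put $T_\mu=\prod_{i=1}^4s_\mu(z_i)$. We define $\phi_0,\phi_{-2},\phi_{-4}$ by the Vandermonde system
\begin{equation}\label{eq:def}
\phi_0+e_\mu\phi_{-2}+e_\mu^2\phi_{-4}=T_\mu\qquad(\mu=1,2,3),
\end{equation}
and we set
$$
\phi_{-3}=\prod_{i=1}^3s(z_i),\qquad \phi'_{-4}=\prod_{i=1}^4s(z_i),\qquad \phi_{-6}=(\phi'_{-4})^2\sum_{i=1}^4\wp(z_i),
$$
$$
\varepsilon_{4+2j}=e_1^j(e_2-e_3)^2\,T_1^t+e_2^j(e_3-e_1)^2\,T_2^t+e_3^j(e_1-e_2)^2\,T_3^t\qquad(j=0,1).
$$
We restrict all of these to $K\otimes\CC$ and choose $u_0,\dots,u_l$ according to the table. Let $-d_j$ be the subscript of the form chosen as $u_j$. Put $m_j=2$ if $u_j=\phi_{-6}$, and $m_j=1$ otherwise.

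\begin{lemma}\label{lem:inputs}
\leavevmode
\begin{enumerate}
\item We have $u_j\in J^{w,W}_{-d_j,K,m_j}$ and $\varepsilon_k\in J^{w,W}_{k,K,t}$. The $q^0$-term of $\varepsilon_k$ is a non-zero constant.
\item For every $\tau$, the lowest Taylor term of $u_j$ at $\fz=0$ is a polynomial $p_j$ of degree $d_j$ that does not depend on $\tau$. Moreover $p_0=1$, and $p_1,\dots,p_l$ are algebraically independent.
\item The Jacobi forms $\eta^{24m_j/t}u_j$, $\varepsilon_4$ and $\varepsilon_6$ are holomorphic.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (c), all the functions are holomorphic on $\HH\times(K\otimes\CC)$, and their $W$-invariance is clear. The signs in (a) cancel because vectors of $K$ have even coordinate sum. So (a), (b) and the uniqueness of the solution of \eqref{eq:def} give \eqref{eq:mod} and \eqref{eq:ell}. In particular only integral powers of $q$ occur. The determinant of \eqref{eq:def} is a non-zero constant times $\eta^{12}$, so the solutions are $O(q^{-1/2})$ and are therefore weak. The remaining claims follow from (d).

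(2) Let $\sigma_j$ be the $j$-th elementary symmetric polynomial in $z_1^2,\dots,z_4^2$. By (c), near $\fz=0$ we have
$$
T_\mu=h_0\prod_{i=1}^4\big(1-e_\mu/\wp(z_i)\big)^{1/2},\qquad h_0=\prod_{i=1}^4\big(s(z_i)^2\wp(z_i)\big)^{1/2}=1+O(|\fz|^2).
$$
Since $1/\wp(z)=z^2+O(z^6)$, the binomial series gives $T_\mu=h_0+e_\mu h_1+e_\mu^2h_2+O(|\fz|^6)$. Here $h_1$ and $h_2$ do not depend on $\mu$ and begin with $-\sigma_1/2$ and $\sigma_2/2-\sigma_1^2/8$. By \eqref{eq:def}, $\phi_{-2j}=h_j+O(|\fz|^6)$ for $j=0,1,2$. Thus $\phi_0,\phi_{-2},\phi_{-3},\phi_{-4},\phi'_{-4},\phi_{-6}$ begin with
$$
1,\qquad-\tfrac12\sigma_1,\qquad z_1z_2z_3,\qquad\tfrac12\sigma_2-\tfrac18\sigma_1^2,\qquad z_1z_2z_3z_4,\qquad\sigma_3.
$$
The required independence is that of the elementary symmetric polynomials: in $z_1^2,\dots,z_n^2$ when the model is $D_n$, and in $z_1,\dots,z_{l+1}$ for $A_1$ and $A_2$.

(3) Each of these forms has the shape $c+O(q^{N/t})$, where $c$ is constant and $N$ is the index. Let $f(n,\ell)$ be a non-zero Fourier coefficient. By \eqref{eq:ell} we may change $\ell$ modulo $NK$, keeping both the coefficient and $2nN-(\ell,\ell)$ fixed. We may therefore assume $(\ell,\ell)\leq N^2\rho^2\leq2N^2/t$. Either $(n,\ell)=(0,0)$ or $n\geq N/t$, and in both cases $2nN\geq(\ell,\ell)$.
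\end{proof}

For $\ba\in\NN^{l+1}$ write $u^\ba=\prod u_j^{a_j}$, $p^\ba=\prod p_j^{a_j}$ and $d(\ba)=\sum a_jd_j$. Let $I_m$ be the set of those $\ba$ with $\sum a_jm_j=m$. The next statement is Wirthm\"uller's theorem for our five pairs $(K,W)$. The count of theta functions in its proof is the usual one, as in \cite{Loo76}.

\begin{proposition}\label{prop:weak}
Every $\varphi\in J^{w,W}_{k,K,m}$ can be written uniquely as $\sum_{\ba\in I_m}c_\ba u^\ba$ with $c_\ba\in M_{k+d(\ba)}(\SL_2(\ZZ))$.
\end{proposition}

\begin{proof}
For $m=0$ this follows from Liouville's theorem, so let $m>0$. Fix $\tau$, and let $\Theta$ be the space of $W$-invariant entire functions of $\fz$ satisfying \eqref{eq:ell}. The coefficient of $\zeta^\ell$ in such a function determines the coefficients on the whole orbit of $\ell\in K^\vee$ under $W\ltimes mK$. If $K$ is irreducible, with simple roots $\alpha_1,\dots,\alpha_l$ in a suitable order, then its highest root is $\sum_{j\geq1}m_j\alpha_j$. Every orbit meets the dilated alcove \cite[Chapter VI, \S2]{Bou68}, on which the integers $a_j=(\ell,\alpha_j)$ satisfy $a_j\geq0$ and $\sum_{j\geq1}a_jm_j\leq m$. For $K=2A_1$ every orbit contains a point with $0\leq a_1\leq a_2\leq m$, and there are $\binom{m+2}{2}$ such points. In both cases $\dim\Theta\leq|I_m|$. On the other hand, $\ba\in I_m$ is determined by $a_1,\dots,a_l$, so the lowest Taylor terms $p^\ba$ of the $u^\ba(\tau,\cdot)$ are linearly independent. Hence these functions are a basis of $\Theta$ for every $\tau$.

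Therefore $\varphi=\sum c_\ba(\tau)u^\ba$ with unique functions $c_\ba$. By uniqueness, $c_\ba$ transforms with weight $k+d(\ba)$. Let $[\,\cdot\,]_d$ denote the Taylor term of degree $d$ in $\fz$. Then
$$
\sum_{d(\ba)=d}c_\ba p^\ba=[\varphi]_d-\sum_{d(\ba)<d}c_\ba[u^\ba]_d.
$$
The $p^\ba$ are linearly independent and constant in $\tau$, and the Taylor coefficients of $\varphi$ and $u^\ba$ are power series in $q$ converging for $|q|<1$. By induction on $d$, so are the $c_\ba$.
\end{proof}

\subsection{Proof of the main theorem}
Rescale $\varepsilon_4$ and $\varepsilon_6$ so that their $q^0$-terms are $1$. By Lemma \ref{lem:inputs} we can apply Theorem \ref{th:lift} with $(N,Q)=(t,1)$ and with $(N,Q)=(m_j,t/m_j)$; note that $m_j$ divides $t$. This gives $l+3$ modular forms for $M=2U\oplus K(-t)$:
\begin{align*}
\cE_k&=\Grit(\varepsilon_k)=G_k+\cdots&&(k=4,6),\\
F_j&=\Grit(\eta^{24m_j/t}u_j)=\eta^{24m_j/t}u_j\,\xi^{m_j/t}+\cdots&&(0\leq j\leq l),
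\end{align*}
where the dots stand for higher powers of $\xi$. The weights $12m_j/t-d_j$ of the $F_j$ are the positive integers listed in Theorem \ref{MTH}. We define $\Gamma$ as the group of all elements of $\Orth^+(M)$ that fix each of these forms. It has finite index by Theorem \ref{th:lift}.

Let $FM_k$ be the space of formal series
$$
\sum_{m\geq0}\psi_m\xi^{m/t},\qquad\psi_m\in J^W_{k,K,m}(v_\eta^{24m/t}),
$$
that are unchanged when $q$ and $\xi$ are interchanged.

\begin{lemma}\label{lem:FJ}
The Fourier--Jacobi expansion embeds $M_k(\Gamma)$ in $FM_k$.
\end{lemma}

\begin{proof}
The group $\Orth^+(M)$ contains the integral Jacobi group (see \cite[\S2]{CG13}), the group $W$, and the reflection exchanging $\tau$ and $\omega$. So it has elements sending $(\tau,\fz,\omega)$ to
\begin{gather*}
\Big(\frac{a\tau+b}{c\tau+d},\ \frac{\fz}{c\tau+d},\ \omega-\frac{tc(\fz,\fz)}{2(c\tau+d)}-r\Big),\qquad
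\Big(\tau,\ \fz+x\tau+y,\ \omega+t(x,\fz)+\frac t2(x,x)\tau\Big),\\
(\tau,w\fz,\omega),\qquad(\omega,\fz,\tau),
\end{gather*}
with automorphy factors $c\tau+d,1,1,1$. Here $A=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\ZZ)$, $x,y\in K$, $w\in W$, and we let $r$ be any integer with $e^{2\pi ir/t}=v_\eta^{24/t}(A)$. A term $\psi(\tau,\fz)\xi^{m/t}$ is invariant in weight $k$ under the first three families exactly when $\psi$ is $W$-invariant and satisfies \eqref{eq:mod} and \eqref{eq:ell} with index $m$ and character $v_\eta^{24m/t}$. By Theorem \ref{th:lift}, every term of $\cE_4$, $\cE_6$ and $F_j$ is of this kind, and these forms are symmetric. Hence all the listed elements lie in $\Gamma$.

Now let $F\in M_k(\Gamma)$. Taking $A=1$ and $r=t$ shows that $F$ has period $t$ in $\omega$, so $F=\sum\psi_m\xi^{m/t}$. This series is symmetric, and its terms are invariant under the first three families. By Koecher's principle the Fourier expansion of $F$ is supported on the closed positive cone. That is, only $m\geq0$ occurs and each $\psi_m$ is a holomorphic Jacobi form.
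\end{proof}

\begin{proof}[Proof of Theorem \ref{MTH}]
For $\ba\in I_m$ we have
\begin{equation}\label{eq:lead}
\cE_4^b\,\cE_6^c\prod_jF_j^{a_j}=\eta^{24m/t}\,G_4^bG_6^c\,u^\ba\,\xi^{m/t}+\cdots.
\end{equation}
The $G_4^bG_6^c$ are a basis of $M_*(\SL_2(\ZZ))$. So by Proposition \ref{prop:weak}, the leading coefficients of the monomials \eqref{eq:lead} with given $m$ and given weight $k$ are a basis of
$$
V_{k,m}=\eta^{24m/t}J^{w,W}_{k-12m/t,K,m}.
$$
It follows that $\cE_4,\cE_6,F_0,\dots,F_l$ are algebraically independent. Since their weights are positive, there are only finitely many monomials of weight $k$, and so $V_{k,m}=0$ for large $m$.

Let $F=\psi_m\xi^{m/t}+\cdots$ be an element of $FM_k$ with $\psi_m\neq0$. It is divisible by $\xi^{m/t}$, hence by symmetry also by $q^{m/t}$. Therefore $\psi_m/\eta^{24m/t}$ is a weak Jacobi form with trivial character, which means that $\psi_m\in V_{k,m}$. Subtracting a linear combination of monomials \eqref{eq:lead} of weight $k$, we can thus increase $m$. After finitely many steps we reach zero. With Lemma \ref{lem:FJ} this gives
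\begin{equation}\label{eq:chain}
\CC[\cE_4,\cE_6,F_0,\dots,F_l]\subset M_*(\Gamma)\subset\bigoplus_{k\geq0}FM_k\subset\CC[\cE_4,\cE_6,F_0,\dots,F_l].
\end{equation}
So the $l+3$ additive lifts generate $M_*(\Gamma)$ freely. By Lemma \ref{lem:refl}, $\Gamma$ is generated by reflections.
\end{proof}

The same proof gives the modularity of formal Fourier--Jacobi expansions, which is the application in \cite{Wan21b}.

\begin{corollary}\label{cor:FFJ}
For all $k\geq0$ we have $M_k(\Gamma)=FM_k$ and $\dim M_k(\Gamma)=\sum_{m\geq0}\dim J^{w,W}_{k-12m/t,K,m}$.
\end{corollary}

\subsection{Eight further groups}
Sixteen free algebras are listed in \cite{Wan21b}. Although Theorem \ref{MTH} does not require it, we show how eight more follow from those above. All the groups below are generated by reflections, by Lemma \ref{lem:refl}.

\subsubsection{Five larger groups}
Let $K=A_2$, $A_3$ or $D_4$. Since $W$ is normal in $\Orth(K)$, the group $\Orth(K)$ preserves each $FM_k=M_k(\Gamma)$, and so it normalizes $\Gamma$. Let $\iota$ be the map $\fz\mapsto-\fz$ for $A_2$ and $A_3$, and the sign change of $z_4$ for $D_4$. It negates the generator attached to $\phi_{-3}$ or $\phi'_{-4}$ and fixes the others. Squaring that generator gives free generators of $M_*(\langle\Gamma,\iota\rangle)$. This accounts for four groups.

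For $K=D_4$, the group $\Orth(K)/W\cong S_3$ is generated by conjugates of $\iota$. It therefore acts as a reflection group on an invariant graded space of generators, and trivially on the generators of weight other than $2$. On the plane of generators of weight $2$ it acts by the standard representation, because $\Orth(K)$ does not preserve the line through $z_1z_2z_3z_4$. The invariants of this representation are freely generated in degrees $2$ and $3$. So $M_*(\langle\Gamma,\Orth(K)\rangle)$ is free, with weights $4,4,4,6,6,6,6$.

\subsubsection{Three smaller groups}
For even $Q$, Theorem \ref{th:lift} is proved in \cite{CG13} also for half-integral $N$, with \eqref{eq:ell} twisted by the sign $e^{\pi iN((x,x)+(y,y))}$. For $L=A_1(2)$, $A_1(3)$, $2A_1(2)$, apply it with $N=\frac12$ and $Q=2t$ to the respective holomorphic Jacobi forms
$$
\eta^3\theta_1(z_1),\qquad\eta\,\theta_1(z_1),\qquad\theta_1\Big(\frac{z_1+z_2}2\Big)\theta_1\Big(\frac{z_1-z_2}2\Big),
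$$
on which $W$ acts by signs. The square of the lift $g$ lies in $FM_k$ with $k=4,2,2$ and has no $\xi^0$-term. By \eqref{eq:chain}, $g^2$ is a non-zero constant multiple of $F_l$. Thus $\Gamma$ acts on $g$ by a sign character. This character is non-trivial, since $F_l$ is not a square in $M_*(\Gamma)$. Let $\Gamma'$ be its kernel. A form for $\Gamma'$ is the sum of a form for $\Gamma$ and a form $H$ with the character of $g$. The identity $(Hg)^2=H^2g^2$ in $M_*(\Gamma)$ shows that the prime $F_l$ divides $Hg$, so $H\in gM_*(\Gamma)$. Hence $M_*(\Gamma')$ is freely generated by $\cE_4,\cE_6,F_0,\dots,F_{l-1},g$.

\begin{remark}
The sixteen algebras obtained here have the weights found in \cite{Wan21b}. That paper also lists the mirrors of each group and expresses each Jacobian as a Borcherds product. These facts are not part of Theorem \ref{MTH}, and our argument neither uses nor reproves them.
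\end{remark}

\begin{thebibliography}{WhW27}

\bibitem[AG20]{AG20} D. Adler, V. Gritsenko, \emph{The $D_8$-tower of weak Jacobi forms and applications}, J. Geom. Phys. \textbf{150} (2020); arXiv:1910.05226.

\bibitem[Aok00]{Aok00} H. Aoki, \emph{Estimating Siegel modular forms of genus 2 using Jacobi forms}, J. Math. Kyoto Univ. \textbf{40} (2000), 581--588.

\bibitem[Aok16]{Aok16} H. Aoki, \emph{On Siegel paramodular forms of degree 2 with small levels}, Internat. J. Math. \textbf{27} (2016), 1650011.

\bibitem[BB66]{BB66} W. L. Baily, A. Borel, \emph{Compactification of arithmetic quotients of bounded symmetric domains}, Ann. of Math. \textbf{84} (1966), 442--528.

\bibitem[Ber99]{Ber99} M. Bertola, \emph{Jacobi groups, Jacobi forms and their applications}, PhD thesis, SISSA, Trieste, 1999.

\bibitem[Bou68]{Bou68} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, Paris, 1968.

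\bibitem[CG13]{CG13} F. Cl\'ery, V. Gritsenko, \emph{Modular forms of orthogonal type and Jacobi theta-series}, Abh. Math. Semin. Univ. Hambg. \textbf{83} (2013), 187--217.

\bibitem[CS99]{CS99} J. H. Conway, N. J. A. Sloane, \emph{Sphere packings, lattices and groups}, 3rd ed., Springer, 1999.

\bibitem[EZ85]{EZ85} M. Eichler, D. Zagier, \emph{The theory of Jacobi forms}, Progr. Math. \textbf{55}, Birkh\"auser, 1985.

\bibitem[Igu62]{Igu62} J. Igusa, \emph{On Siegel modular forms of genus two}, Amer. J. Math. \textbf{84} (1962), 175--200.

\bibitem[IPY13]{IPY13} T. Ibukiyama, C. Poor, D. S. Yuen, \emph{Jacobi forms that characterize paramodular forms}, Abh. Math. Semin. Univ. Hambg. \textbf{83} (2013), 111--128.

\bibitem[Loo76]{Loo76} E. Looijenga, \emph{Root systems and elliptic curves}, Invent. Math. \textbf{38} (1976), 17--32.

\bibitem[VP89]{VP89} E. B. Vinberg, V. L. Popov, \emph{Invariant theory}, in: Algebraic geometry IV, Encyclopaedia Math. Sci. \textbf{55}, Springer, 1994 (Russian original 1989).

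\bibitem[Wan21a]{Wan21a} H. Wang, \emph{The classification of free algebras of orthogonal modular forms}, Compos. Math. \textbf{157} (2021); arXiv:2006.02291.

\bibitem[Wan21b]{Wan21b} H. Wang, \emph{On some free algebras of orthogonal modular forms II}, Res. Number Theory \textbf{7} (2021); arXiv:2006.02680.

\bibitem[Wan21c]{Wan21c} H. Wang, \emph{Weyl invariant Jacobi forms: a new approach}, Adv. Math. \textbf{384} (2021); arXiv:2007.16033.

\bibitem[WW20]{WW20} H. Wang, B. Williams, \emph{On some free algebras of orthogonal modular forms}, Adv. Math. \textbf{373} (2020); arXiv:2003.05374.

\bibitem[WWp]{WWp} H. Wang, B. Williams, \emph{Projective spaces as orthogonal modular varieties}, arXiv:2008.08392.

\bibitem[WhW27]{WhW27} E. T. Whittaker, G. N. Watson, \emph{A course of modern analysis}, 4th ed., Cambridge Univ. Press, 1927.

\bibitem[Wir92]{Wir92} K. Wirthm\"uller, \emph{Root systems and Jacobi forms}, Compositio Math. \textbf{82} (1992), 293--354.

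\end{thebibliography}

\end{document}
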